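\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\crg}{cr}
\newcommand{\hf}{\tfrac12}
\newcommand{\qu}{\tfrac14}

\title{Crossing-critical graphs of minimum degree five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $c$-crossing-critical if it is minimal among the graphs with crossing number at least~$c$.
Richter and Thomassen proved in 1993 that, for fixed $c$, only finitely many simple $c$-crossing-critical graphs have minimum degree at least six. They also constructed an infinite $4$-regular family and asked about degree five.

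We show that their finiteness theorem is best possible: there are infinitely many simple $4$-connected $21$-crossing-critical graphs of minimum degree five.
Such families can moreover be arbitrarily close to $5$-regular. For every $\varepsilon>0$ there are an integer $c$ and infinitely many simple $4$-connected $c$-crossing-critical graphs in which all but an $\varepsilon$-fraction of the vertices have degree five and the others have degree six.
The question for exactly $5$-regular graphs remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{crossing number} $\crg(G)$ of a graph $G$ is the least number of edge crossings in a drawing of $G$ in the plane. A natural way to ask why this number is large is to examine the minimal graphs for which it is large.

\begin{definition}[crossing-critical]
For a positive integer $c$, a graph is \emph{$c$-crossing-critical} if its crossing number is at least $c$ and each of its proper subgraphs has crossing number less than~$c$.
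\end{definition}

The $1$-crossing-critical graphs are the subdivisions of $K_5$ and $K_{3,3}$. For larger $c$ there are infinite families that do not arise by subdividing edges, as shown by \v{S}ir\'a\v{n}~\cite{Siran} and Kochol~\cite{Kochol}. Dvo\v{r}\'ak, Hlin\v{e}n\'y and Mohar~\cite{DHM} explained how such families look: their large members consist of a bounded part together with long planar bands or fans. This description does not say which bands can actually occur, and the oldest test of our understanding of that problem concerns the vertex degrees.

Richter and Thomassen~\cite{RT} proved that for every $c$, only finitely many simple $c$-crossing-critical graphs have minimum degree at least six. They constructed infinitely many simple $4$-regular $3$-crossing-critical graphs and asked for a $5$-regular analogue. The question is raised again in the conclusion of~\cite{DHM} and in~\cite{DHD}.

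Much has since been learned about the degrees in infinite families of simple $c$-crossing-critical graphs. Salazar~\cite{Salazar}, Pinontoan and Richter~\cite{PR} and Bokal~\cite{Bokal} together realized every rational average degree in the interval $(3,6)$. Hlin\v{e}n\'y~\cite{Hlineny} obtained families with many vertices of prescribed even degrees. Bokal, Bra\v{c}i\v{c}, Der\v{n}\'ar and Hlin\v{e}n\'y~\cite{BBDH} showed that any finite set of degrees that has minimum $3$ and contains $4$ can be prescribed as the set of degrees occurring arbitrarily often. To our knowledge, every infinite family constructed so far has vertices of degree at most four, and it has been open whether minimum degree five is possible at all.

We show that it is. All graphs in the following three claims are simple and have only vertices of degree five and six.
\begin{enumerate}[(D1)]
\item\label{it:min} There are infinitely many $4$-connected $21$-crossing-critical graphs of minimum degree five (Theorem~\ref{thm:min}). Hence the number six in the theorem of Richter and Thomassen cannot be lowered.
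\item\label{it:near} For every $m\ge2$ and $c=18m^2+5m-4$, there are infinitely many $4$-connected $c$-crossing-critical graphs in which the proportion of vertices of degree six is only $3/(4m-2)$ (Theorem~\ref{thm:near}).
\item\label{it:all} Infinite $2$-connected families of minimum degree five exist for every $c\ge51$. For suitable $c$, they exist with any prescribed rational average degree in $(5,6)$ (Corollary~\ref{cor:all}).
\end{enumerate}
We do not decide whether the vertices of degree six can be avoided altogether, so the question of Richter and Thomassen in its exactly $5$-regular form is not settled here.

Let us explain the difficulty and how we deal with it. Following Kochol~\cite{Kochol}, we close a long planar band with a M\"obius twist. The standard way to bound the crossing number of such a graph from below, used for instance in~\cite{RT,Salazar,PR,Bokal,Hlineny}, is to find edge-disjoint paths running along the band and to count the pairs of them that the twist forces to cross. The simplest reason for an edge to be critical is then that it lies in a minimum edge cut across the band. By Euler's formula, a simple planar band of minimum degree five has many vertices of degree exactly five. At each of them some edge is missed by the paths, and such an edge lies in no minimum cut when the path system is maximum. All these edges must be critical for another reason.

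We collect them in narrow strips, called \emph{walls}, that run across the band. For the lower bound we use two path systems at once, one passing through each wall as low as possible and one as high as possible. For criticality we take an optimal drawing and reroute a single edge through the inside of a wall. The detour may leave the wall at any height without changing the number of crossings, so every edge of the wall is crossed in some optimal drawing. This works for arbitrarily tall walls, which is why almost all vertices can have degree five.

\subsection*{Paper organization}

Section~\ref{sec:prelim} contains the preliminaries. In Section~\ref{sec:belts} we define walls and the graphs built from them, which we call belts. We bound the crossing number of a belt from below in Section~\ref{sec:lower} and prove that belts are crossing-critical in Section~\ref{sec:critical}. Claims \ref{it:min}--\ref{it:all} are derived in Section~\ref{sec:main}, and Section~\ref{sec:conclusion} contains closing remarks.

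\section{Preliminaries}\label{sec:prelim}

\subsection{Drawings}

In a \emph{drawing}, vertices are distinct points of the plane and edges are simple curves that contain no vertex in their interior. Edges meet in finitely many points, and no three edges have a common interior point. A \emph{crossing} is a common interior point of two edges. Subdividing an edge, or suppressing a vertex of degree two, changes neither the crossing number nor crossing-criticality. We use the following consequence of the Jordan curve theorem.

\begin{observation}\label{obs:alternate}
Let $Z$ be a cycle none of whose edges is crossed in a given drawing. Let $P$ and $Q$ be vertex-disjoint paths whose four ends alternate on $Z$, and which are otherwise drawn in the same one of the two regions bounded by $Z$. Then an edge of $P$ crosses an edge of~$Q$.
\end{observation}

\subsection{Small edge cuts}

The material of this subsection is standard and is needed only for~\ref{it:all}.

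\begin{theorem}[Bokal, Chimani and Lea\~nos~\cite{BCL}]\label{thm:cut}
Let $F$ be a minimal edge cut of size at most three in a connected graph $G$, and let $H_1$ and $H_2$ be the components of $G-F$. Then $\crg(G)=\crg(G/H_1)+\crg(G/H_2)$.
\end{theorem}

Given disjoint graphs $G_1$ and $G_2$ with edges $u_1v_1\in E(G_1)$ and $u_2v_2\in E(G_2)$, their \emph{edge sum} is obtained by replacing these two edges with $u_1u_2$ and $v_1v_2$. This operation preserves all degrees, and an edge sum of simple $2$-connected graphs is simple and $2$-connected.

\begin{lemma}\label{lem:sum}
For $i\in\{1,2\}$, let $G_i$ be a $2$-connected $c_i$-crossing-critical graph with $\crg(G_i)=c_i$. Then their edge sum $G$ is $(c_1+c_2)$-crossing-critical and $\crg(G)=c_1+c_2$.
\end{lemma}
\begin{proof}
The value of $\crg(G)$ follows from Theorem~\ref{thm:cut}. If $e$ is one of the two new edges, then the other one is a bridge of $G-e$, and $\crg(G-e)=\crg(G_1-u_1v_1)+\crg(G_2-u_2v_2)<c_1+c_2$. Otherwise, say $e\in E(G_1)$. Take optimal drawings of $G_1-e$ and $G_2$ in which an uncrossed piece of $u_iv_i$ borders the outer face. Cut both pieces and reconnect them, mirroring one drawing if necessary. This draws $G-e$ with fewer than $c_1+c_2$ crossings.
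\end{proof}

\section{Walls and belts}\label{sec:belts}

Fix an integer $r\ge8$. A \emph{position} is a multiple of $\hf$ in the interval $[1,r]$, and an integer position is a \emph{level}. Figure~\ref{fig:belt} illustrates the definitions of this section.

\begin{definition}[wall]\label{def:wall}
Let $j\in\{1,2\}$, and call the positions in $[j+2,\,r-j-1]$ \emph{inner}. A \emph{wall with offset $j$} is specified by two partitions of the inner positions, \emph{left} and \emph{right}, into \emph{blocks} of three or four consecutive positions.

The wall has one vertex for each block of each partition, a \emph{bottom tip} $s$ and a \emph{top tip} $t$. For an inner position $x$, let $\lambda(x)$ and $\rho(x)$ be the vertices of the left and the right block containing $x$. Further, let
\[
\lambda(x)=\rho(x)=s\ \text{ for } j\le x\le j+\tfrac32,\qquad
\lambda(x)=\rho(x)=t\ \text{ for } r-j-\hf\le x\le r-j+1 .
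\]
If $j=2$, the wall also has two isolated \emph{auxiliary vertices} $\lambda(1)=\rho(1)$ and $\lambda(r)=\rho(r)$.

The edges of the wall are those of the \emph{left side}, which is the path from $s$ to $t$ through the left blocks in increasing order, those of the analogous \emph{right side}, and a \emph{chord} $\lambda(x)\rho(x)$ for every non-integer inner position~$x$.
\end{definition}

A wall is \emph{long} if $j=1$ and \emph{short} if $j=2$. The two sides form a cycle, inside which the chords can be drawn without crossings. A vertex \emph{holds} the positions that $\lambda$ or $\rho$ maps to it. Each vertex holds a set of consecutive positions that contains one or two levels.

We give each edge of a wall a \emph{height}. The chord at position $x$ has height $x$. The edge of the left side that joins distinct vertices $\lambda(x)$ and $\lambda(x+\hf)$ has height $x+\qu$, and likewise on the right. For a wall $W$, let
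\begin{align*}
I_\lambda(W)&=\{i\in\{1,\dots,r-1\}:\lambda(i)=\lambda(i+1)\},\\
J_\lambda(W)&=\{i: \text{$i$ is an inner level and } \lambda(i-\hf)=\lambda(i+\hf)\},
\end{align*}
and define $I_\rho(W)$ and $J_\rho(W)$ in the same way.

\begin{definition}[admissible pair]\label{def:adm}
A long wall $U$ and a short wall $V$ form an \emph{admissible pair} if, with $I=I_\rho(U)\cup I_\lambda(V)$,
\begin{enumerate}[\upshape(A1)]
\item\label{A:sym} each of $I_\lambda(U)$, $I_\rho(U)$, $I_\lambda(V)$, $I_\rho(V)$ is invariant under $i\mapsto r-i$;
\item\label{A:corr} $I_\rho(U)\cap I_\lambda(V)=\emptyset$ and $I_\rho(V)\cap I_\lambda(U)=\emptyset$;
\item\label{A:full} $I_\rho(V)\cup I_\lambda(U)\subseteq I$;
\item\label{A:chord} $J_\lambda(U)\cap J_\rho(U)=\emptyset$ and $J_\lambda(V)\cap J_\rho(V)=\emptyset$.
\end{enumerate}
The \emph{value} of the pair is $\binom r2-|I|$.
\end{definition}

\begin{definition}[belt]\label{def:belt}
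Let $(U,V)$ be an admissible pair and let $n\ge3$. Take disjoint walls $W_1,\dots,W_{2n}$, where $W_a$ is a copy of $U$ for odd $a$ and of $V$ for even $a$, and write $\lambda_a,\rho_a$ for the maps of $W_a$. For every level $i$, add the edges
\[
\rho_a(i)\,\lambda_{a+1}(i)\quad\text{for } 1\le a<2n,\qquad\text{and}\qquad \rho_{2n}(i)\,\lambda_1(r+1-i).
\]
Call the resulting graph $\widehat B_n$. The \emph{belt} $B_n=B_n(U,V)$ is obtained from $\widehat B_n$ by suppressing the auxiliary vertices, all of which have degree two.
\end{definition}

The $r$ edges between two cyclically consecutive walls form a \emph{corridor}. The corridor between $W_{2n}$ and $W_1$ is \emph{twisted} and the others are \emph{straight}. In a straight corridor, the edge at level $i$ is given height $i$. A corridor is \emph{full} if it joins the right side of a long wall to the left side of a short one. By~\ref{A:corr}, exactly $|I|$ pairs of edges of a full corridor have a common end. Every wall is incident with one full corridor.

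\begin{figure}
\centering
\begin{tikzpicture}[xscale=0.85,yscale=0.55]
\foreach \x in {0,6,12}{
  \filldraw[thick,fill=black!12] (\x,1.5)--(\x-0.8,3.5)--(\x-0.8,5.5)--(\x,7.5)--(\x+0.8,5.5)--(\x+0.8,3.5)--cycle;
  \draw[thick] (\x-0.8,3.5)--(\x+0.8,3.5)--(\x-0.8,5.5)--(\x+0.8,5.5);
}
\foreach \x in {3,9}{
  \filldraw[thick,fill=black!12] (\x,2.5)--(\x-0.7,4.5)--(\x,6.5)--(\x+0.7,4.5)--cycle;
  \draw[thick] (\x-0.7,4.5)--(\x+0.7,4.5);
  \draw (\x-3,1.5)--(\x,2.5)--(\x-2.2,3.5)--(\x-0.7,4.5)--(\x-2.2,5.5)--(\x,6.5)--(\x-3,7.5);
  \draw (\x+3,1.5)--(\x,2.5)--(\x+2.2,3.5)--(\x+0.7,4.5)--(\x+2.2,5.5)--(\x,6.5)--(\x+3,7.5);
}
\draw (0,1.5)--(12,1.5) (0,7.5)--(12,7.5);
\draw[dashed,very thick,->,rounded corners] (6,1.5)--(6,3)--(5.7,4)--(4.7,4.6)--(4.6,8.3);
\foreach \x in {0,6,12}{
  \foreach \u/\v in {0/1.5,0/7.5,-0.8/3.5,-0.8/5.5,0.8/3.5,0.8/5.5}
    \node[circle,fill,inner sep=1.5pt] at (\x+\u,\v) {};
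  \node at (\x,0.7) {$U$};
}
\foreach \x in {3,9}{
  \foreach \u/\v in {0/2.5,0/6.5,-0.7/4.5,0.7/4.5}
    \node[circle,fill,inner sep=1.5pt] at (\x+\u,\v) {};
  \node at (\x,0.7) {$V$};
}
\end{tikzpicture}
\caption{Five consecutive walls (shaded) of the belt from Theorem~\ref{thm:min} with $r=8$. The left partition of $U$ has blocks of lengths $3,4$, its right partition has blocks of lengths $4,3$, and each partition of $V$ is a single block. The dashed curve is the initial part of a detour as in Lemma~\ref{lem:detour}.}\label{fig:belt}
\end{figure}

The twisted corridor is special only in the labelling. To \emph{reflect} a wall is to rename each of its positions $x$ as $r+1-x$. The result is again a wall with the same offset, and by~\ref{A:sym} it has the same sets $I_\lambda$ and $I_\rho$. Reflecting one wall of $\widehat B_n$ switches each of its two corridors between straight and twisted. This gives the following freedom, which we use throughout.

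\begin{observation}\label{obs:relabel}
By reflecting some of the walls, we may assume that any prescribed corridor is the only twisted one. In addition we may reflect all the walls, which replaces each height $y$ by $r+1-y$.
\end{observation}

\begin{lemma}\label{lem:basic}
The belt $B_n$ is simple and $4$-connected. Its tips have degree six, and the vertex of a block of length $\ell\in\{3,4\}$ has degree $\ell+2$.
\end{lemma}
\begin{proof}
The vertex of a block has two edges on its side, and one chord or corridor edge for each position that it holds. A tip has two edges on the sides and two in each incident corridor. This gives the degrees. Parallel chords are excluded by~\ref{A:chord}, and parallel edges in a corridor by~\ref{A:sym} and~\ref{A:corr}. Suppressing the auxiliary vertices creates edges between distinct pairs of tips of long walls. Hence $B_n$ is simple.

For the connectivity, we consider walls without their auxiliary vertices. Each wall has a spanning cycle. Any two consecutive walls are joined by three disjoint edges, such as those at the levels $2$, $4$ and $6$ of one of them. Let $X$ be a nonempty set of at most three vertices, and let $W$ be a wall containing the largest number of them. Every other wall contains at most one vertex of $X$, and so it remains connected in $B_n-X$. Any two consecutive walls other than $W$ remain joined. Thus all vertices outside $V(W)\cup X$ lie in one component $C$ of $B_n-X$. If $W$ contains only one vertex of $X$, the same argument puts $W-X$ in~$C$.

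Otherwise, at most one vertex of $X$ lies outside $W$, and it has at most two neighbours in $W$. Since every vertex of $W$ has a neighbour outside $W$, all but at most two vertices of $W-X$ have a neighbour in $C$. Every vertex of $W-X$ has at least two neighbours outside $X$. So it or one of these neighbours lies in $C$ or is adjacent to $C$, and $B_n-X$ is connected.
\end{proof}

\section{The crossing number of a belt}\label{sec:lower}

In this section and the next one, $(U,V)$ is an admissible pair of value $c=\binom r2-|I|$.

We first describe the two path systems. In a wall, the \emph{low passage} and the \emph{high passage} at an inner level $i$ are the paths
\[
\lambda(i),\ \lambda(i-\hf),\ \rho(i-\hf),\ \rho(i)
\qquad\text{and}\qquad
\lambda(i),\ \lambda(i+\hf),\ \rho(i+\hf),\ \rho(i),
\]
respectively, where a repeated vertex is listed only once. Thus the low passage at the lowest inner level goes through the bottom tip, the high passage at the highest inner level goes through the top tip, and every other one of these passages uses a chord. If the level $i$ is not inner, both passages consist of the single vertex $\lambda(i)=\rho(i)$.

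\begin{lemma}\label{lem:passages}
Let $i<k$ be levels. In any wall of $\widehat B_n$, reflected or not, the low passage at level $i$ is vertex-disjoint from the high passage at level $k$, unless $k=i+1$ and $i\in I$.
\end{lemma}
\begin{proof}
A common vertex holds a position that is at most $i$ and a position that is at least $k$. It therefore holds both $i$ and $k$. Since no vertex holds three levels, we have $k=i+1$, and $i$ belongs to $I_\lambda$ or $I_\rho$ of the wall. Both these sets are contained in $I$ by~\ref{A:full}.
\end{proof}

The choice of the low passage for the smaller level matters here. Two low passages, or two high ones, can meet in further cases; for example, three low passages go through the bottom tip.

\begin{lemma}\label{lem:lower}
If $n\ge2c$, then $\crg(\widehat B_n)\ge c$.
\end{lemma}
\begin{proof}
Suppose that $\widehat B_n$ has a drawing with fewer than $c$ crossings. With each short wall $W_a$ we associate the cycle formed by the left side of $W_{a-1}$, the right side of $W_{a+1}$, and the four edges incident with the auxiliary vertices of $W_a$ (indices are taken modulo $2n$). These $n$ cycles are pairwise edge-disjoint and a crossing involves at most two of them. Hence one of them, say $Z$, has no crossed edge. By shifting the indices and using Observation~\ref{obs:relabel}, we may assume that $Z$ is associated with $W_{2n}$, and that the only twisted corridor is the one between $W_{2n}$ and $W_1$.

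Because of the twist, $Z$ passes from the top tip of $W_1$ to the bottom tip of $W_{2n-1}$, and from the top tip of $W_{2n-1}$ to the bottom tip of $W_1$. So, up to repetitions of consecutive terms, $Z$ visits the vertices
\begin{equation}\label{eq:order}
\rho_1(1),\ \dots,\ \rho_1(r),\ \lambda_{2n-1}(1),\ \dots,\ \lambda_{2n-1}(r)
\end{equation}
in this cyclic order. The walls $W_2,\dots,W_{2n-2}$ and the corridors between them form a connected graph disjoint from $Z$. This graph, together with the corridors joining it to $W_1$ and $W_{2n-1}$, is therefore drawn on one side of~$Z$.

For a level $i$, let $P_i$ be the path from $\rho_1(i)$ to $\lambda_{2n-1}(i)$ that uses the edge at level $i$ in each of these corridors and the low passage at level $i$ in each of $W_2,\dots,W_{2n-2}$. Define $Q_i$ in the same way with high passages. Consider levels $i<k$, excluding the $|I|$ pairs with $k=i+1$ and $i\in I$. By Lemma~\ref{lem:passages}, the paths $P_i$ and $Q_k$ are vertex-disjoint, and by~\eqref{eq:order} their ends alternate on $Z$. Observation~\ref{obs:alternate} gives a crossing between them.

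The edges of $P_i$ have heights in $[i-\hf,i]$ and those of $Q_k$ have heights in $[k,k+\hf]$. Consequently the crossing determines the pair $(i,k)$: we obtain $i$ by rounding up the smaller height of the two crossing edges, and $k$ by rounding down the larger one. We have found $\binom r2-|I|=c$ distinct crossings, a contradiction.
\end{proof}

\section{Criticality}\label{sec:critical}

\subsection{Twisting at a corridor}

Let $K$ be a corridor of $\widehat B_n$, let $W$ be the wall on its left and let $W'$ be the wall on its right. We define a drawing $\Gamma_K$ as follows. By Observation~\ref{obs:relabel}, we may assume that $K$ is the only twisted corridor. Draw $\widehat B_n-K$ without crossings as a strip, in the manner of Figure~\ref{fig:belt}. Bend the strip around so that its two ends face each other across an empty rectangle. The vertices $\rho(1),\dots,\rho(r)$ of $W$ lie from bottom to top on the left edge of the rectangle, and the vertices $\lambda(1),\dots,\lambda(r)$ of $W'$ lie from bottom to top on its right edge. Draw the edges of $K$ as straight segments in the rectangle, with the vertices placed so that no three segments have a common interior point.

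Since $K$ is twisted, two of its edges cross exactly when they have no common end. There are no other crossings. The face of $\Gamma_K$ above the rectangle is incident with the vertex that holds level $r$ in each wall; we call it the \emph{upper face}.

\begin{lemma}\label{lem:corridor}
If $K$ is full, then $\Gamma_K$ has exactly $c$ crossings. For every corridor $K$ and every $e\in K$, we have $\crg(\widehat B_n-e)<c$.
\end{lemma}
\begin{proof}
Let $p$ be the number of pairs of edges of $K$ with a common end. Then $\Gamma_K$ has $\binom r2-p$ crossings, and $p=|I|$ if $K$ is full. In any case $p\ge4$, because of the four tips of $W$ and $W'$. The edge $e$ shares an end with at most two other edges of $K$, so it is crossed at least $r-3$ times. Since $|I|\le r-1$,
\[
\crg(\widehat B_n-e)\le\binom r2-4-(r-3)<\binom r2-|I|=c. \qedhere
\]
\end{proof}

\subsection{Detours through a wall}

No edge of a wall is crossed in $\Gamma_K$. The next lemma shows that any one of them can be made crossed at no cost.

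\begin{lemma}\label{lem:detour}
Every edge of a wall is crossed in some drawing of $\widehat B_n$ with exactly $c$ crossings.
\end{lemma}
\begin{proof}
Let $W$ be a wall with offset $j$, and let $K$ be the full corridor incident with it. We assume that $K$ is on the right of $W$; the other case is a mirror image. We modify the drawing $\Gamma_K$, which has $c$ crossings.

Let $g$ be the edge of $K$ that leaves the bottom tip $s$ of $W$ at level $j$. It ends at the vertex $v=\lambda(r+1-j)$ of the next wall $W'$. If $j=1$, then $W'$ is short and $v$ is its upper auxiliary vertex. If $j=2$, then $W'$ is long and $v$ is its top tip. In both cases $v$ is incident with the upper face. The edge $g$ shares the end $s$ with one other edge of $K$, and it shares the end $v$ with $j-1$ other edges of $K$. Hence $g$ is crossed exactly $r-j-1$ times in $\Gamma_K$.

Let $f$ be an edge of either side of $W$ whose height is $i+\qu$ for an integer $i$. Then $i$ is an inner level. Erase $g$ and draw it again as follows.
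\begin{itemize}
\item Start from $s$ into the inside of $W$ and cross the chords of heights $j+\tfrac52,\dots,i-\hf$, in this order. There are $i-j-2$ of them, and the face of $W$ that we reach is incident with~$f$.
\item Leave the wall by crossing $f$.
\item Follow the side containing $f$ upwards, just outside $W$, and continue into the upper face. The levels held above $f$ on this side are $i+1,\dots,r$, so we cross exactly $r-i$ edges of the adjacent corridor. This is true whether or not that corridor is $K$.
\item Proceed to $v$ within the upper face.
\end{itemize}
The new curve has $(i-j-2)+1+(r-i)=r-j-1$ crossings, the same number as the old one. We have thus obtained a drawing with $c$ crossings in which $f$ is crossed.

Each side has an edge of height $r-j-1+\qu$, namely its edge at the top tip. For this choice of $f$ the detour crosses all chords of $W$. The remaining edges of $W$ are the edges of the sides with heights of the form $i-\qu$. Reflecting all walls turns such a height into $(r+1-i)+\qu$, and so the same argument applies to them.
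\end{proof}

Combining the lemmas, we obtain a general source of crossing-critical graphs.

\begin{theorem}\label{thm:belt}
Let $(U,V)$ be an admissible pair of value $c$. For every $n\ge2c$, the belt $B_n(U,V)$ is a simple $4$-connected $c$-crossing-critical graph with crossing number $c$, and all its vertices have degree five or six.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:lower} and~\ref{lem:corridor} give $\crg(\widehat B_n)=c$. Deleting an edge of a corridor lowers the crossing number below $c$ by Lemma~\ref{lem:corridor}, and so does deleting an edge of a wall by Lemma~\ref{lem:detour}. Since $\widehat B_n$ has no isolated vertices, it is $c$-crossing-critical, and hence so is $B_n$. The other claims are in Lemma~\ref{lem:basic}.
\end{proof}

\section{The main results}\label{sec:main}

It remains to exhibit admissible pairs. We specify a partition by the lengths of its blocks from bottom to top, writing $\ell^k$ for $k$ consecutive blocks of length $\ell$. The lengths must sum to $2r-9$ for a long wall and to $2r-13$ for a short one.

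On each side, the tips contribute $j$ and $r-j$ to the set $I_\lambda$ or $I_\rho$. The blocks contribute as follows, where $i$ is an integer and $\sigma\in\{\lambda,\rho\}$ is the side in question.
\begin{itemize}
\item A block of length three starting at $i$ contributes $i$ to $I_\sigma$.
\item A block of length three starting at $i-\hf$ contributes $i$ to $J_\sigma$.
\item A block of length four starting at $i$ contributes $i$ to $I_\sigma$ and $i+1$ to $J_\sigma$.
\item A block of length four starting at $i-\hf$ contributes $i$ to both $I_\sigma$ and $J_\sigma$.
\end{itemize}

\begin{theorem}\label{thm:min}
Let $r\ge8$ be even and let $c=\binom{r-1}2$. For every $n\ge2c$ there is a simple $4$-connected $c$-crossing-critical graph with crossing number $c$ that has $(2r-6)n$ vertices, of which $4n$ have degree five and the others have degree six. In particular, there are infinitely many simple $4$-connected $21$-crossing-critical graphs of minimum degree five.
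\end{theorem}
\begin{proof}
Let $U$ have the left partition $3\,4^{r/2-3}$ and the right partition $4^{r/2-3}\,3$. Let $V$ have the left partition $3\,4^{r/2-4}$ and the right partition $4^{r/2-4}\,3$. Then $I_\lambda(U)=I_\rho(U)$ is the set of odd numbers in $\{1,\dots,r-1\}$, and $I_\lambda(V)=I_\rho(V)$ is the set of even numbers there. This gives \ref{A:sym}--\ref{A:full} and $|I|=r-1$. The sets $J_\lambda(U)$ and $J_\rho(V)$ contain only odd numbers, while $J_\rho(U)$ and $J_\lambda(V)$ contain only even numbers, so \ref{A:chord} holds as well.

The value of the pair is $\binom r2-(r-1)=c$. The two walls have $(r-2)+(r-4)$ non-auxiliary vertices in total, and exactly four blocks have length three. The claim follows from Theorem~\ref{thm:belt} and Lemma~\ref{lem:basic}. The last statement is the case $r=8$.
\end{proof}

To approach $5$-regularity we need almost all blocks to have length three. The two sides of a wall must then be out of phase, because of~\ref{A:chord}. A bounded number of longer blocks suffices to arrange this.

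\begin{theorem}\label{thm:near}
Let $m\ge2$ and $c=18m^2+5m-4$. For every $n\ge2c$ there is a simple $4$-connected $c$-crossing-critical graph with crossing number $c$ that has $(16m-8)n$ vertices, of which $12n$ have degree six and the others have degree five.
\end{theorem}
\begin{proof}
Let $r=6m+2$, and write $\langle a,b\rangle=\{a,a+3,\dots,b\}$. We use the partitions in the following table, which also lists the resulting sets $I_\sigma$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{side}&\text{partition}&I_\sigma\\\hline
U,\text{ left}&3^{2m-2}\,4\,3^{2m-1}&\{1,r-1\}\cup\langle3,3m\rangle\cup\langle3m+2,r-3\rangle\\
U,\text{ right}&4^2\,3^{4m-7}\,4^2&\{1,3,5,r-5,r-3,r-1\}\cup\langle7,r-7\rangle\\
V,\text{ left}&4\,3^{2m-4}\,4\,3^{2m-3}\,4&\{2,4,r-4,r-2\}\cup\langle6,3m\rangle\cup\langle3m+2,r-6\rangle\\
V,\text{ right}&3^{4m-3}&\{2,r-2\}\cup\langle4,r-4\rangle
\end{array}
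\]
The lengths sum to $12m-5=2r-9$ on each side of $U$ and to $12m-9=2r-13$ on each side of $V$, as required. Each of the four sets is invariant under $i\mapsto r-i$, which is~\ref{A:sym}.

Within the interval $[6,r-6]$, both right sides have exactly the numbers congruent to $1$ modulo $3$, and both left sides have exactly the set $\langle6,3m\rangle\cup\langle3m+2,r-6\rangle$, which contains no such number. So \ref{A:corr} and~\ref{A:full} hold in this interval. On $\{1,\dots,5\}$ the four rows of the table give $\{1,3\}$, $\{1,3,5\}$, $\{2,4\}$ and $\{2,4\}$. The two conditions hold here too, and by symmetry they hold on $\{r-5,\dots,r-1\}$. Furthermore,
\begin{gather*}
J_\lambda(U)=J_\lambda(V)=\langle5,3m-1\rangle\cup\langle3m+1,r-4\rangle,\\
J_\rho(U)=\{4,r-3\}\cup\langle6,r-5\rangle,\qquad J_\rho(V)=\langle6,r-5\rangle .
\end{gather*}
The first of these sets lies in $[5,r-4]$ and contains no multiple of three, so \ref{A:chord} holds.

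We have $|I|=(2m+3)+(2m+2)$, and hence the value of the pair is $\binom{6m+2}2-(4m+5)=c$. The two walls have $16m-12$ blocks, eight of them of length four, and four tips. Theorem~\ref{thm:belt} and Lemma~\ref{lem:basic} finish the proof.
\end{proof}

Finally, edge sums let us adjust the crossing number and the average degree.

\begin{corollary}\label{cor:all}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item For every $c\ge51$, there are infinitely many simple $2$-connected $c$-crossing-critical graphs of minimum degree five and maximum degree six.
\item For every rational $d$ with $5<d<6$, there is an integer $c$ for which infinitely many simple $2$-connected $c$-crossing-critical graphs have minimum degree five, maximum degree six and average degree exactly~$d$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) The $5$-regular graphs $K_6$ and $K_{5,5}$ have crossing numbers $3$ and $16$, the latter by Kleitman~\cite{Kleitman}. They are edge-transitive, so each of their edges is crossed in some optimal drawing. Hence they are $3$- and $16$-crossing-critical, respectively. Every integer that is at least $30$ has the form $3x+16y$ with integers $x,y\ge0$. Write $c-21$ in this way, and apply Lemma~\ref{lem:sum} repeatedly to a $21$-crossing-critical graph from Theorem~\ref{thm:min}, $x$ copies of $K_6$ and $y$ copies of $K_{5,5}$.

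(b) The graphs of Theorem~\ref{thm:near} have average degree $5+3/(4m-2)$, and those of Theorem~\ref{thm:min} have average degree $6-2/(r-3)$. Choose $m$ and $r$ so that $d$ lies strictly between these two numbers. The average degree of an edge sum of two such graphs, with parameters $n_1$ and $n_2$, depends only on $n_1/n_2$, and it equals $d$ for a suitable positive rational ratio. There are infinitely many sufficiently large pairs $(n_1,n_2)$ with this ratio, and Lemma~\ref{lem:sum} applies to each of them.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Together with the theorem of Richter and Thomassen~\cite{RT}, our results show that five is the largest possible minimum degree of an infinite family of simple $c$-crossing-critical graphs with $c$ fixed. They also show that $\{5,6\}$ can be the set of degrees occurring arbitrarily often in such a family, a case not covered by~\cite{BBDH}.

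In the graphs of Theorem~\ref{thm:near}, the proportion of vertices of degree six is $O(1/\sqrt c\,)$. These vertices lie near the two boundaries and near the middle line of the band, and between them there are arbitrarily wide strips with only vertices of degree five. A proof that the $5$-regular graphs are finite in number would therefore have to use more than the presence of large $5$-regular planar regions.

Our method does need some vertices of degree six. The detour of Lemma~\ref{lem:detour} starts at a tip where three passages meet, and this forces the tip to have degree at least six. An exactly $5$-regular family would require a different reason for the edges near the boundary of the band to be critical. We also do not know the least $c$ that admits an infinite family of minimum degree five; Theorem~\ref{thm:min} shows that it is at most~$21$.

\end{document}
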